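\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\Ext}{\operatorname{Ext}}

\title{Lagrangian fillings from linearized contact homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An exact Lagrangian filling of a Legendrian knot $\Lambda$ in the standard contact 3-sphere induces an augmentation whose linearized contact homology is the homology of the filling. Etg\"u showed that an augmentation with the homology of a surface need not come from a filling. We show that such an augmentation can nevertheless force $\Lambda$ to be fillable. If its homology is that of a disk, then $\Lambda$ bounds a Lagrangian disk, provided that the associated normal ruling satisfies a combinatorial condition at certain switches. For fronts of depth at most two, no further condition is needed, and we obtain embedded, possibly non-exact, Lagrangian fillings in every genus.
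\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Lambda$ is a Legendrian knot of rotation number zero in $(\R^3, dz-y\,dx)\subset S^3$, and augmentations are $\Z$-graded with values in a field $\K$. By Seidel's isomorphism \cite{E,DR}, the augmentation $\ep$ induced by an exact Lagrangian filling $\Sigma$ of Maslov number zero satisfies
\begin{equation}\label{seidel}
HC^\ep_*(\Lambda)\cong H_{1-*}(\Sigma;\K).
\end{equation}
We say that an arbitrary augmentation \emph{has genus $g$} if (\ref{seidel}) holds for the orientable surface $\Sigma$ of genus $g$ with connected boundary.

Ekholm, Honda and K\'alm\'an \cite[Question (8.9)]{EHK} asked whether all such augmentations come from fillings. Etg\"u \cite{Et} gave counterexamples of genus three, and Gao and Rutherford \cite{GR} found others among twist knots. These examples leave the case of disks open, as well as the question of whether (\ref{seidel}) makes the \emph{knot} fillable. We give positive results on both points.

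An augmentation determines a graded normal ruling of a generic front of $\Lambda$, as recalled in Sec.~(\ref{alg}). The ruling decomposes the front into boundaries of disks, called \emph{eyes}, which touch at the \emph{switches}. Let $\Gamma$ be the graph with the eyes as vertices and the switches as edges. A generic vertical line $\{x=\text{const}\}$ meets some of the eyes in intervals. Two eyes are \emph{interlaced} at $x$ if their intervals overlap and neither contains the other. The \emph{interlacing graph} $G_x$ has the eyes meeting the line as vertices and the interlaced pairs as edges. A switch is \emph{simple} if its two eyes do not lie on a common cycle of $G_x$ for $x$ near the switch.

Read from left to right, each crossing which is not a switch creates or destroys one edge of $G_x$. Accordingly we give a charge $+1$ or $-1$ to the eye containing its falling strand. The total charge is zero. If $\Gamma$ is a tree, a switch cuts it in two, and the \emph{load} of the switch is the absolute value of the total charge of either half.

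\begin{theorem}\label{main}
Let $\ep$ be an augmentation of $\Lambda$ of genus zero. Then $\Gamma$ is a tree. If every switch of nonzero load is simple, then $\Lambda$ bounds an embedded exact Lagrangian disk in the standard symplectic 4-ball.
\end{theorem}

The hypothesis only has to hold for one front of $\Lambda$. It places no bound on the number of strands or on the number of mutually interlaced eyes.

Say that a front has \emph{depth at most two} if each complementary region can be reached from the unbounded one by crossing at most two strands. For these fronts we can treat every augmentation satisfying (\ref{seidel}).

\begin{theorem}\label{depth}
Suppose that $\Lambda$ has a front of depth at most two. If $\Lambda$ has an augmentation of genus $g$, then it bounds an embedded orientable Lagrangian surface of genus $g$, not necessarily exact. In particular, $\Lambda$ bounds a Lagrangian disk if and only if it has an augmentation of genus zero over some field.
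\end{theorem}

These theorems fall short of a complete converse to Seidel's isomorphism. We have not been able to remove the hypothesis on the switches in Thm.~(\ref{main}), and we do not prove that our disk induces the given $\ep$.

Fillings were constructed from rulings by Hayden and Sabloff \cite{HS} for positive knots, and by Tagami \cite{T} for certain almost positive links. Lipman and Sabloff \cite{LS} determined the fillable 4-plat knots. Pan and Rutherford \cite{PR} showed that every augmentation over $\Z/2$ comes from an \emph{immersed} filling. Known sufficient conditions for a Lagrangian disk include those of Mark and Tosun \cite{MT} and of Breen and Zupan \cite{BZ}, which start from a symplectic disk and from a star-shaped ribbon disk, respectively. Here no surface is given in advance. The ruling may have clasps in the sense of Atiponrat \cite{A}, which are the double points of the obvious immersed surface, and (\ref{seidel}) is what allows us to cancel them.

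In Sec.~(\ref{alg}) we use (\ref{seidel}) to orient the graphs $G_x$. In Sec.~(\ref{comb}) we show that these orientations have no directed cycles. They therefore tell us how to stack the eyes in a fourth dimension, which we do in Sec.~(\ref{geom}).

\section{Linearized contact homology orients the interlacing graphs}\label{alg}

We call the crossings and cusps of the front \emph{events}, and assume that their $x$-coordinates are distinct. The intervals between consecutive events are \emph{gaps}. At a switch we write $l$ and $u$ for the eyes containing the lower and the upper strand. They are not interlaced near the switch.

An \emph{arrow system} is an orientation of the graphs $G_x$, piecewise constant in $x$, with the following properties.
\begin{itemize}
\item[(A1)] Next to a non-switch crossing, the edge which is created or destroyed points from the eye of the falling strand to the eye of the rising strand.
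\item[(A2)] At a switch, some (possibly none) of the paths $u\to k\to l$ are replaced by $l\to k\to u$. Each replacement is called a \emph{flip}.
\item[(A3)] Any other change is a \emph{reversal} of one arrow at an interior point of a gap.
\end{itemize}

\begin{proposition}\label{arrows}
Let $\ep$ be an augmentation of genus $g$.
\begin{itemize}
\item[(a)] If $g=0$, then $\Gamma$ is a tree and there is an arrow system without reversals.
\item[(b)] If every $G_x$ is a forest, then there is an arrow system with exactly $\frac12(tb(\Lambda)+\chi(\Gamma))$ reversals.
\end{itemize}
\end{proposition}

We use the following results from \cite[Secs.~5 and 7]{NRSSZ}; see also \cite{STZ}.

\begin{theorem}[Ng--Rutherford--Shende--Sivek--Zaslow]\label{sheaves}
An augmentation $\ep$ corresponds to a compactly supported sheaf $F$ on the front plane, of microlocal rank one along $\Lambda$, with $\Ext^*(F,F)\cong HC^\ep_{1-*}(\Lambda)$. Its restrictions to vertical strips have the following descriptions.
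\begin{itemize}
\item Over a gap, $F$ is an acyclic complex filtered by height, with one generator for each strand. Its endomorphism complex consists of the filtered linear maps.
\item Around a crossing, $F$ is one complex with a left and a right filtration. These differ only in defining distinct lines in the two-dimensional subquotient belonging to the crossing strands. Its endomorphism complex consists of the maps preserving both.
\item Around a cusp, $F$ and its endomorphisms are determined by the side with more strands. The cusp strands span an acyclic summand there, which is deleted on the other side.
\end{itemize}
\end{theorem}

Over a gap there is a \emph{normal basis} \cite{B}, adapted to the filtration, in which the complex is a sum of pieces $db_i=a_i$. The strands of $a_i$ and $b_i$ are the bottom and the top of the eye $i$.

The complex of filtered maps between two pieces has dimension at most four, and its cohomology is as follows. From a piece to itself it is spanned by the identity $1_i$. Between nested or disjoint eyes it vanishes. If $a_i<a_k<b_i<b_k$, there is one class in each direction:
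$$[k\to i]:\ b_k\mapsto b_i,\ a_k\mapsto \pm a_i, \qquad\qquad [i\to k]:\ b_i\mapsto a_k .$$
Their degrees have opposite parity. So every edge $c$ of $G_x$ has an \emph{even} orientation, and we write $e_c$ for the corresponding class. The even cohomology $A_j$ of the endomorphism complex over the $j$-th gap has basis $\{1_i,e_c\}$. The $e_c$ span a nilpotent ideal $N_j$, consisting of the classes with zero diagonal entries.

Similarly, let $B_j$ be the even cohomology around the $j$-th event, and let $R_j\subset B_j$ consist of the classes with zero diagonal entries. We number the events so that $B_j$ restricts to $A_{j-1}$ and $A_j$. The first sentence of the next lemma is the familiar construction of the ruling (cf.\ \cite{CP,HR,STZ}).

\begin{lemma}\label{local}
The pairings $a_i\leftrightarrow b_i$ form a graded normal ruling. Restriction embeds $B_j$ in $A_{j-1}\times A_j$. The diagonal entries of an element of $B_j$ are arbitrary scalars, one for each eye, except that those of $l$ and $u$ agree at a switch. In suitable normal bases on the two sides, $R_j$ has the following basis.
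\begin{itemize}
\item[(i)] At a cusp: $(e_c,e_c)$ for each edge $c$.
\item[(ii)] At a non-switch crossing, with rising strand in the eye $r$ and falling strand in the eye $f$: $(e_c,e_c)$ for each edge present on both sides; also $(0,e_c)$ if $c=\{r,f\}$ is created and $f\to r$ is even; also $(e_c,0)$ if $c=\{r,f\}$ is destroyed and $r\to f$ is even.
\item[(iii)] At a switch: $(e_c,e_c+t_ce_{c'})$ for each edge $c$, where $t_c\in\K$. The extra term occurs only if the even orientations of $(c,c')$ are $(k\to l,\,k\to u)$ or $(u\to k,\,l\to k)$.
\end{itemize}
The additional element in (ii) is present exactly when the crossing is negative.
\end{lemma}

\begin{proof}
The case of a cusp is immediate. At a crossing, take a normal basis on the left, and let $v_r,v_f$ be the vectors of the rising and falling strands, in the eyes $r,f$. The left line is spanned by $v_r$ and the right line by $v_f+tv_r$, where $t=0$ unless the degrees agree. Both lines are subcomplexes of the subquotient, so $r\ne f$.

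Let $v,v'$ be basis vectors of equal degree in different eyes. Unless $v$ is a bottom and $v'$ a top, there is a chain map $\psi_{v,v'}$ between the two pieces with $v\mapsto v'$. It sends top to top and bottom to bottom if $v,v'$ are of the same kind, and otherwise it has no other component.

If $t\neq0$ and $r,f$ are interlaced on the left, then $\psi_{v_f,v_r}$ is defined and preserves the left filtration. Applying $1+t\psi_{v_f,v_r}$ to the basis makes $t=0$.

If $t=0$, the same basis is normal on the right, and the crossing is not a switch. The component $v_f\mapsto v_r$ is allowed only on the left, and $v_r\mapsto v_f$ only on the right. Hence the maps from $f$ to $r$ around the crossing are those of the right side, and the maps from $r$ to $f$ are those of the left side. All other blocks are unchanged. This gives (ii). On the interlaced side, the class which does not extend has a component joining $v_r$ and $v_f$, so it has the parity of the crossing. The class which extends is therefore even exactly when the crossing has odd degree, that is, when it is negative.

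In the remaining case, $t\ne0$ and $r,f$ are not interlaced on the left. Then $s=\psi_{v_r,v_f}$ is defined and preserves the filtration in which the two crossing strands have equal height. The automorphism $1+t^{-1}s$ carries the left filtration to the right one, and so carries our basis to a normal basis on the right. This is a normal switch with $l=r$ and $u=f$. For maps between $l\oplus u$ and another piece, the two filtrations impose the same condition, and the change of basis is $y\mapsto y+t^{-1}(ys-sy)$. This gives the elements in (iii). For maps from $l\oplus u$ to itself, the cohomology on the left is spanned by $1_l$ and $1_u$. Preserving the right line is one further linear condition, which $1_l$ violates. So only $1_l+1_u$ survives.
\end{proof}

\begin{proof}[Proof of Prop.~(\ref{arrows})]
Consider the Mayer--Vietoris map $\bigoplus B_j\to\bigoplus A_j$. Its kernel is a quotient of $\Ext^{\rm even}(F,F)=\K$, and so is spanned by the identity. Its cokernel embeds in $\Ext^{\rm odd}(F,F)=\K^{2g}$. By Lem.~(\ref{local}), taking diagonal entries maps this two-term complex onto the cochain complex of a graph homotopy equivalent to the connected graph $\Gamma$. The kernel of this surjection is a complex
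$$\delta:\ \bigoplus R_j\to\bigoplus N_j .$$
The long exact sequence shows that $\delta$ is injective. If $g=0$, it also shows that $\delta$ is bijective and that $H^1(\Gamma;\K)=0$, so $\Gamma$ is a tree.

Each gap has two normal bases, one from each adjacent event. They differ by an automorphism, whose class is a unit $\gamma_j\in D_j+N_j$ with $D_j$ an invertible diagonal element. Write $y^-$ and $y^+$ for the left and right restrictions of $y$. Then $\delta=\delta_\gamma$, where
$$\delta_\gamma(y)_j=y_j^+-\gamma_j\,y_{j+1}^-\,\gamma_j^{-1}.$$

We claim that $\delta_D$ is injective as well. In case (b) no three eyes are pairwise interlaced, so $N_j^2=0$ and $\delta_\gamma=\delta_D$. In case (a), extend scalars to $\overline\K$. The unipotent group $\prod(1+R_j)$ acts on the affine space $X=\prod(D_j+N_j)$ by
$$\gamma_j\mapsto(1+y_j^+)\,\gamma_j\,(1+y_{j+1}^-)^{-1}.$$
The differential of the orbit map at $\gamma$ is $y\mapsto\delta_\gamma(y)\gamma$, which is surjective. So the orbit of $\gamma$ is dense. Orbits of a unipotent group on an affine variety are closed \cite{R}, so this orbit is all of $X$. The rank of the differential is constant along an orbit, and the claim follows.

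Now write $\delta_D$ as a matrix. Its rows are the pairs (gap, edge), and its columns are the basis elements of Lem.~(\ref{local}). Conjugation by $D_j$ only rescales the $e_c$. A nonzero term of a nonzero maximal minor matches each column to a different row in which it has a nonzero entry. We orient an edge $c$ over a gap as follows.
\begin{itemize}
\item At the left end of the gap, $c$ has its even orientation if and only if its row is matched to a column of the event on the left.
\item At the right end, $c$ has its even orientation if and only if its row is \emph{not} matched to a column of the event on the right.
\end{itemize}
The two prescriptions agree when the row is matched. For each unmatched row we insert one reversal. In case (a) there are none.

Suppose that the column of an edge $c$ present on both sides of an event is matched to one of the two rows of $c$, and that no other column of this event is matched to a row of $c$. Then the arrow of $c$ does not change at the event.

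Next let $c$ be created at a crossing. If $f\to r$ is even, the column $(0,e_c)$ must be matched to its only row, and the arrow is even. Otherwise there is no such column and the arrow is odd. In both cases it is $f\to r$. If $c$ is destroyed, the arrow is odd when $r\to f$ is even, and even otherwise. Again it is $f\to r$. This proves (A1).

Finally, suppose that at a switch the column of $c$ is matched to the right row of $c'$. Then the column of $c'$ must be matched to its left row. So $c$ changes from even to odd and $c'$ from odd to even. In both cases of (iii), this replaces $u\to k\to l$ by $l\to k\to u$, as in (A2).

It remains to count the reversals. Let $p_+$ and $p_-$ be the numbers of positive and negative non-switch crossings. There are $\frac12(p_++p_-)$ maximal intervals on which a pair of eyes is interlaced. Each contributes one more row than it has columns at interior events. There are $p_-$ further columns at the ends of these intervals. So $\frac12(p_+-p_-)$ rows are unmatched. Since switches are positive crossings, $tb(\Lambda)=p_+-p_--\chi(\Gamma)$.
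\end{proof}

\section{The arrows form no directed cycle}\label{comb}

\begin{proposition}\label{acyclic}
If an arrow system has no reversals and all its flips occur at simple switches, then no $G_x$ contains a directed cycle.
\end{proposition}

\begin{proof}
Suppose otherwise, and let $Z$ be a directed cycle whose length $n\geq3$ is minimal over all $x$. It is an induced cycle, since any further edge between its vertices would give a shorter directed cycle. Regard the eyes as chords of the circle $\R_z\cup\{\infty\}$, oriented by increasing $z$.

We first claim that the eyes of $Z$ can be numbered by $\Z/n$, and the endpoints of the $m$-th one named $s_m,t_m$, so that the $2n$ endpoints occur in the cyclic order
\begin{equation}\label{order}
\dots,\ s_m,\ t_{m-1},\ s_{m+1},\ t_m,\ s_{m+2},\ \dots
\end{equation}
For $n=3$ this is clear. For $n\ge4$, the eyes of $Z$ not adjacent to a given one form a path, so they all lie on one side of it. The arc on the other side, which we call $(s_m,t_m)$, contains only one endpoint of each of its two neighbors. Thus every chord joins two points which are three steps apart. The two neighbors are not interlaced, and this forces (\ref{order}).

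Call $Z$ \emph{forward} if its arrows are $m\to m+1$, and \emph{backward} otherwise. Reflecting the $x$-axis and reversing all arrows preserves (A1) and (A2) and exchanges the two types. So we may assume that $Z$ is backward. We show that $Z$ passes through the next event to the right with its arrows and the order (\ref{order}) unchanged. This is a contradiction, since $G_x$ is empty for large $x$.

A cusp does not affect $Z$. A non-switch crossing can affect it only by exchanging two consecutive points of (\ref{order}), the first rising and the second falling. If these are $s_{m+1},t_m$, then (A1) gives the arrow $m\to m+1$, although $Z$ is backward. If they are $t_m,s_{m+2}$ and $n=3$, then (A1) gives $m+2\to m$, which is again a forward arrow. If they are $t_m,s_{m+2}$ and $n\geq4$, the crossing creates an edge between $m$ and $m+2$, contradicting the minimality of $n$.

At a switch, the endpoint $p_l$ of $l$ lies immediately below the endpoint $p_u$ of $u$, and the order of the endpoints does not change. Suppose that $u\to k\to l$ is flipped and that $Z$ contains $u\to k$. Then $u=k+1$. Since the switch is simple, $l$ is not in $Z$ and has no neighbor in $Z$ other than $k$. The path $Z\setminus\{k\}$ therefore lies on one side of the chord $l$, and the other side contains a single point of (\ref{order}), which belongs to $k$. Hence $p_u$ is the successor in (\ref{order}) of an endpoint of $k$. But these successors are $t_{k-1}$ and $s_{k+2}$, and neither belongs to $k+1$.

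In the same way, if $Z$ contains $k\to l$, then $l=k-1$ and $p_l$ is the predecessor of an endpoint of $k$. These predecessors are $t_{k-2}$ and $s_{k+1}$, and neither belongs to $k-1$. So no arrow of $Z$ is flipped.
\end{proof}

\begin{lemma}\label{load}
If $\Gamma$ is a tree and there are no reversals, then the number of flips at a switch equals its load.
\end{lemma}

\begin{proof}
Consider the sum of the out-degrees in $G_x$ of the eyes in the half of $\Gamma$ containing $u$. It vanishes for $|x|$ large. By (A1), the non-switch crossings change it by the total charge of this half. A flip at any switch lowers the out-degree of the upper eye by one, raises that of the lower eye by one, and preserves all others. So flips at other switches do not change the sum, and each flip at the given switch lowers it by one.
\end{proof}

\section{An acyclic arrow system gives a Lagrangian filling}\label{geom}

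We work in the symplectization $W=\{(x,\eta,z,\tau):\tau>0\}$ with Liouville form $\lambda=\tau\,dz-\eta\,dx$, where $\eta=\tau y$. As usual, a Lagrangian in $W$ which agrees with the cylinder $\Lambda\times[R,\infty)$ outside a compact set gives a filling in the 4-ball.

\begin{proposition}\label{fill}
Suppose that a graded normal ruling of $\Lambda$ has an arrow system with $n$ reversals, with no directed cycles, and with flips only at simple switches. Then $\Lambda$ bounds an immersed, connected, oriented Lagrangian surface of Euler characteristic $\chi(\Gamma)$, whose only singularities are $n$ transverse double points.
\end{proposition}

We use Lagrangian suspension. A family of curves $s\mapsto(z(x,s),\tau(x,s))$ in the half-plane $\{\tau>0\}$ sweeps out a Lagrangian in $W$ if we choose $\eta(x,s)$ with
\begin{equation}\label{susp}
\eta_s=\tau_sz_x-\tau_xz_s .
\end{equation}
This determines $\eta$ up to a function of $x$. On a vertical ray $z=z(x)$ it gives $\eta=\tau z'(x)+\beta(x)$. Accordingly, we say that a Lagrangian \emph{ends on} a Legendrian link $\Lambda'$ if outside a compact set it is
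$$\{(x(q),\ \tau y(q)+\beta(q),\ z(q),\ \tau)\ :\ q\in\Lambda',\ \tau\ge R\}$$
for a smooth function $\beta$ on $\Lambda'$.

\begin{lemma}\label{straight}
An oriented immersed Lagrangian ending on the knot $\Lambda$ can be made cylindrical over $\Lambda$ without introducing double points.
\end{lemma}

\begin{proof}
On the end $\lambda=-\beta\,dx$. As $\Lambda$ is connected, Stokes' theorem gives $\beta\,dx=dB$ for a function $B$ on $\Lambda$. Choose coordinates $(q,p,w)$ near $\Lambda$ in which the contact form is $dw-p\,dq$. For large $\tau$, the level $\tau$ of the end is a graph $p=p(q,\tau)$, $w=w(q,\tau)$ with $p,w=O(1/\tau)$. The bounded function $f=\tau w+B$ satisfies $df=w\,d\tau+\tau p\,dq$.

Let $\tilde f=\rho(\tau/R)f$, where $\rho=1$ on $[0,1]$ and $\rho=0$ on $[2,\infty)$. Replace the end by the Lagrangian graph $w=\tilde f_\tau$, $p=\tilde f_q/\tau$. These functions are $O(1/\tau)$ uniformly in $R$, so for large $R$ the graph stays in the chart.
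\end{proof}

We need two local models. For a left cusp, take the Lagrangian generated by $\tau(w^3/3-xw)+\rho(\tau)w$, namely
$$x=w^2+\rho(\tau)/\tau,\qquad \eta=-\tau w,\qquad z=w^3/3-xw+\rho'(\tau)w ,$$
where $\rho'<0$ for $\tau<T$ and $\rho=0$ for $\tau\geq T$. It is embedded, and cylindrical over the cusp for $\tau\ge T$. For small $x>0$ its slice is an arc close to the ray $\{0\}\times[T,\infty)$. This arc is embedded because $z$ and $w$ have opposite signs. Right cusps are symmetric.

For a switch, start with the usual branch point (cf.\ \cite{EHK})
$$x=2v\eta,\qquad U=\eta^2-v^2 ,$$
which is Lagrangian for $dU\wedge dv+dx\wedge d\eta$. For $x\neq0$ its slice consists of two graphs over the $U$-axis, one in $v>0$ and one in $v<0$. Over $U>0$ it consists of two sheets $\pm\eta>0$, on which $v=\pm x\,c(x,U)$ with $c>0$.

Fix a small $\kappa>0$. For $U\ge\kappa$, replace $c$ by a positive function which agrees with it near $U=\kappa$ and equals $1$ for $U\geq2\kappa$. Continue $\eta$ by $\eta_U=v_x$. For small $|x|$ we have $(xc)_x>0$, so the sheets still satisfy $\pm\eta>0$. Let $M$ be the part of the resulting embedded Lagrangian with $U\geq-\kappa$ and $|x|$ small.

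The model $M$ will be used directly at switches with a flip. The other switches are handled by the following lemma, whose proof is postponed to the end of the section.

\begin{lemma}\label{insert}
Let $L'$ end on $\Lambda'$, and let $\Lambda''$ be obtained by inserting a crossing between two adjacent strands of the front. Then a band can be attached to $L'$ to give a Lagrangian ending on $\Lambda''$ with no new double points. If $L'$ is oriented and the two strands are oriented in parallel, the orientation extends.
\end{lemma}

\begin{proof}[Proof of Prop.~(\ref{fill})]
Let $\Lambda'$ be obtained from $\Lambda$ by resolving each switch without a flip into two non-crossing strands. It inherits the eyes and the arrow system. At each remaining switch, $l$ and $u$ have a unique common neighbor $k$, since two would give a 4-cycle. After a planar isotopy of the front, each event $x=e$ has a small window in which the uninvolved strands are horizontal, and the involved ones are a standard cusp or $z=p\pm(x-e)$.

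\emph{Arcs.} Represent the eye $i=[a_i(x),b_i(x)]$ by a U-shaped arc in the half-plane. It consists of the rays $\{a_i,b_i\}\times[T_i,\infty)$ and the segment joining them at a level $\tau=T_i(x)$, with rounded corners. We require $T_i>T_m$ whenever $i$ is nested inside $m$. Then \emph{eyes which are not interlaced have disjoint arcs}. This requirement is convex, so we may prescribe constant levels in each window and interpolate.

At a cusp we use the model above, with $T$ larger than all levels, and isotope its slice to a U-shape without meeting other arcs.

At a switch we choose the levels and a half-line $\sigma$, running between the arcs of $l$ and $u$, as follows.
\begin{itemize}
\item If $l$ and $u$ are disjoint, take $T_l,T_u<T<T_k$ and $\sigma=\{p\}\times[T,\infty)$.
\item If they are nested, no eye is nested between them. So we can take their levels to be consecutive, with $T$ in between and $T_k$ below both. Let $\sigma$ be $\{p\}\times[T,\infty)$, continued at level $T$ along almost all of the inner eye, with its corner rounded.
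\end{itemize}
These choices are possible because $k$ is nested with neither $l$ nor $u$. In both cases the arc of $k$ crosses $\sigma$ once. Any other arc meeting $\sigma$ would belong to a second common neighbor, so there is none.

Take area-preserving coordinates $(v,U)$ near $\sigma=\{v=0,\ U\ge-\kappa\}$, equal to $(z-p,\tau-\text{const})$ far out, in which $k$ crosses $\sigma$ at a point with $U>0$. In a smaller window $|x-e|\le\nu$, let the arcs of $l$ and $u$ follow the slices of $M$ along $\sigma$. Interpolate to the U-shapes inside the strip between the two arcs.

Suspending all the arcs gives an immersed Lagrangian ending on $\Lambda'$. We normalize $\eta=0$ on the stationary arc of $k$ for $|x-e|\le\nu$. Then, at the points where $k$ meets $l$ and $u$ in this window,
\begin{equation}\label{signs}
\eta_u<\eta_k<\eta_l\ \text{ for }x<e,\qquad \eta_l<\eta_k<\eta_u\ \text{ for }x>e .
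\end{equation}
The sheet of $k$ misses $M$ at $x=e$ as well.

\emph{Heights.} We choose smooth functions $h_i(x)$ such that $h_i<h_m$ whenever $i\to m$, including at the crossings where this edge is created or destroyed, with two exceptions. At a reversal, $h_m-h_i$ changes sign transversally. Near a flip, $h_l=h_k=h_u$ for $|x-e|\le\nu/2$.

By a partition of unity it is enough to do this locally in $x$. Away from flips and reversals, constants will do, since there is no directed cycle. At a reversal, interpolate linearly between constants for the two sides.

At a flip, the graph obtained by contracting $\{l,k,u\}$ to a vertex has no directed cycle. Indeed, such a cycle would give a directed path through other vertices joining two of these three eyes. It cannot join $l$ and $u$, because the switch is simple. If it joined $k$ with $l$ or $u$, it would complete a directed cycle on one side of the flip. So choose constants on the contracted graph, and set $h_u=h_k+\varphi$ and $h_l=h_k-\varphi$. Here $\varphi$ is small, vanishes for $|x-e|\le\nu/2$, and elsewhere has the sign of $x-e$.

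Now add $Ch_i(x)$ to $\eta$ on the sheet of the eye $i$, for a large constant $C$. The surface is still smooth and Lagrangian, and it still ends on $\Lambda'$.

\emph{Double points.} These can occur only over a common point of the arcs of two eyes $i\to m$, for $x$ in the closure of an interval on which they are interlaced. Such points form a bounded set, apart from the shared ray at a non-switch crossing. On that ray
$$\eta_m-\eta_i=\tau(z_m'-z_i')+C(h_m-h_i)+O(1),$$
and $z_m'>z_i'$ by (A1). So this is positive for large $C$.

On the bounded set, the term $C(h_m-h_i)$ dominates except near flips and reversals. Near a flip it is zero or has the sign given by (\ref{signs}), so there is no double point. Near a reversal we may keep the two arcs stationary at distinct levels. They then meet once, transversally, and we obtain exactly one transverse double point.

Finally, orient each arc from its end of even Maslov potential to its end of odd potential. At a switch the two arcs then run the same way along $\sigma$, so this orients the surface. Lem.~(\ref{insert}) restores the remaining switches, and Lem.~(\ref{straight}) makes the end cylindrical. The resulting surface has one disk for each eye and one band for each switch, so it is homotopy equivalent to $\Gamma$.
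\end{proof}

\begin{proof}[Proof of Thm.~(\ref{main})]
By Prop.~(\ref{arrows}), $\Gamma$ is a tree and there is an arrow system without reversals. By Lem.~(\ref{load}) its flips occur at switches of nonzero load, which are simple. By Prop.~(\ref{acyclic}) it has no directed cycles. So Prop.~(\ref{fill}) gives an embedded Lagrangian disk, and a Lagrangian disk is exact.
\end{proof}

\begin{proof}[Proof of Thm.~(\ref{depth})]
The number of eyes covering a point changes by one across a strand, so no point lies inside three eyes. The intersection graph of a family of intervals without triple intersections is a forest. Hence every $G_x$ is a forest. In particular all switches are simple and there are no directed cycles.

Props.~(\ref{arrows}) and (\ref{fill}) give an immersed oriented filling $L$ with $n=\frac12(tb(\Lambda)+\chi(L))$ double points. Its normal bundle is $T^*L$, so as in \cite{C},
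$$tb(\Lambda)=-\chi(L)+2(n_+-n_-),$$
where $n_\pm$ count the double points of each sign. Thus all double points are positive. Lagrangian surgery \cite{P} at a positive double point is compatible with the orientation and lowers $\chi$ by two. We obtain an embedded orientable filling of Euler characteristic $-tb(\Lambda)$. The Euler characteristic of $HC^\ep_*(\Lambda)$ is $tb(\Lambda)$, so $tb(\Lambda)=2g-1$ and the filling has genus $g$.

Conversely, a Lagrangian disk gives an augmentation of genus zero by Seidel's isomorphism.
\end{proof}

\begin{remark}
Prop.~(\ref{arrows})(a) holds for every front. The argument fails in general because a flip at a non-simple switch can create or destroy a directed cycle, for example a 4-cycle through $l$, $u$ and two common neighbors. The heights $h_i$ then do not exist. We do not know whether an augmentation of genus zero always forces a Lagrangian disk.
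\end{remark}

\begin{proof}[Proof of Lem.~(\ref{insert})]
We may take the two strands to be $z=\pm w(x)$ for $|x|\leq\nu$. Here $0<w\le\nu$, $w=|x|$ near $x=\pm\nu$, and no other strand enters $|z|\le2\nu$. The strands of $\Lambda''$ are $z=\pm x$. For $\tau\ge R$, the two sheets of $L'$ are
$$z=\pm w(x),\qquad \eta=b(x)\pm\big(\tau w'(x)+b_1(x)\big).$$

We replace them by $z=\pm v(x,\tau)$, $\eta=b(x)\pm\tilde\eta$, where $\tilde\eta_\tau=v_x$ as required by (\ref{susp}). The function $v$ takes values in $[0,2\nu)$. It equals $w$ near $\tau=R$ and near $x=\pm\nu$, and it equals $|x|$ for large $\tau$. For small $|x|$ and $\tau\ge\tau_0-\kappa$, we let $\pm v$ be the slices of $M$ with $U=\tau-\tau_0$. Elsewhere $v$ is smooth and positive.

Suppose that $\tilde\eta(x,\tau_0-\kappa)$ agrees, for small $|x|$, with the value of $\eta$ on the sheet $v>0$ of $M$. Then above this level the new surface is $M$, shifted in $\eta$ by $b(x)$, and so it is smooth and embedded. This matching condition has the form
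$$\frac{\partial}{\partial x}\int_R^{\tau_0-\kappa}v(x,\tau)\,d\tau=E(x),$$
where $E$ does not depend on $\tau_0$.

To satisfy it, first choose $v$ so that $v=\nu$ for small $|x|$ and $R+1\le\tau\le\tau_0-1$, with interpolations that do not depend on $\tau_0$. Let $E_1(x)$ be a primitive of the remaining error, cut off outside small $|x|$. Add $E_1(x)\theta(\tau)$ to $v$, where $\theta$ is a bump function of integral one supported in $[R+1,\tau_0-1]$. For large $\tau_0$ we can take $\theta$ uniformly small, so that $0<v<2\nu$ still holds there.

The new surface joins the two sheets by one band and ends on $\Lambda''$. Since $M$ is a branched double cover of the $(x,U)$-plane, the orientation extends when the strands are parallel.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} W. Atiponrat, \emph{An obstruction to decomposable exact Lagrangian fillings}, arXiv:1512.08056.
\bibitem{B} S. Barannikov, \emph{The framed Morse complex and its invariants}, Adv. Soviet Math. 21 (1994).
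\bibitem{BZ} J. Breen, A. Zupan, \emph{Convex ribbon disks, quasipositivity, and Lagrangian sliceness}, arXiv:2611.05331.
\bibitem{C} B. Chantraine, \emph{Lagrangian concordance of Legendrian knots}, Algebr. Geom. Topol. 10 (2010).
\bibitem{CP} Yu. Chekanov, P. Pushkar, \emph{Combinatorics of fronts of Legendrian links and the Arnol'd 4-conjectures}, Russian Math. Surveys 60 (2005).
\bibitem{DR} G. Dimitroglou Rizell, \emph{Lifting pseudo-holomorphic polygons to the symplectisation of $P\times\R$ and applications}, Quantum Topol. 7 (2016).
\bibitem{E} T. Ekholm, \emph{Rational SFT, linearized Legendrian contact homology, and Lagrangian Floer cohomology}, Progr. Math. 296 (2012).
\bibitem{EHK} T. Ekholm, K. Honda, T. K\'alm\'an, \emph{Legendrian knots and exact Lagrangian cobordisms}, J. Eur. Math. Soc. 18 (2016).
\bibitem{Et} T. Etg\"u, \emph{Nonfillable Legendrian knots in the 3-sphere}, arXiv:1701.08144.
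\bibitem{GR} H. Gao, D. Rutherford, \emph{Non-fillable augmentations of twist knots}, arXiv:2103.03951.
\bibitem{HS} K. Hayden, J. Sabloff, \emph{Positive knots and Lagrangian fillability}, arXiv:1307.7683.
\bibitem{HR} M. Henry, D. Rutherford, \emph{Ruling polynomials and augmentations over finite fields}, J. Topol. 8 (2015).
\bibitem{LS} E. Lipman, J. Sabloff, \emph{Lagrangian fillings of Legendrian 4-plat knots}, arXiv:1709.02890.
\bibitem{MT} T. Mark, B. Tosun, \emph{Fillable contact structures from positive surgery}, arXiv:2301.10122.
\bibitem{NRSSZ} L. Ng, D. Rutherford, V. Shende, S. Sivek, E. Zaslow, \emph{Augmentations are sheaves}, Geom. Topol. 24 (2020).
\bibitem{PR} Y. Pan, D. Rutherford, \emph{Augmentations and immersed Lagrangian fillings}, arXiv:2006.16436.
\bibitem{P} L. Polterovich, \emph{The surgery of Lagrange submanifolds}, Geom. Funct. Anal. 1 (1991).
\bibitem{R} M. Rosenlicht, \emph{On quotient varieties and the affine embedding of certain homogeneous spaces}, Trans. Amer. Math. Soc. 101 (1961).
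\bibitem{STZ} V. Shende, D. Treumann, E. Zaslow, \emph{Legendrian knots and constructible sheaves}, Invent. Math. 207 (2017).
\bibitem{T} K. Tagami, \emph{On the Lagrangian fillability of almost positive links}, arXiv:1709.08834.
\end{thebibliography}

\end{document}
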